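\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\ux}{\underline{x}}
\newcommand{\ul}{\underline{\ell}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title{Reputational herding:\\ self-knowledge and the speed of learning}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Experts who want to be thought able report in sequence about a hidden state. In leading parametric models, they herd when they are ignorant of their own ability. I show that experts who know their ability need never herd. With ordered states and two ranked abilities, a cutoff equilibrium exists, and in every such equilibrium the state is learned at the same order of speed as if all signals were public, even when signals are bounded. I compute the exact speed for a continuum of states. With two states and any degree of self-knowledge, I give necessary and sufficient conditions for strict incentives to support complete learning and exponentially fast learning. The equilibria I construct survive if the state is never revealed.
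\end{abstract}

\section{Introduction}

Much of what the public knows is assembled from the successive opinions of professionals. Analysts rate a firm after reading one another, forecasters publish against a visible consensus, and physicians give second opinions with the first in hand. Each of them has a career that depends on being thought able.

Since \citet{SS90}, this concern has been a leading explanation of herding. \citet{OS06a} show that it can stop learning for good: in a sequence of experts who have multiplicative linear signals and do not know their own ability, learning is incomplete. Examples also show that experts who know their ability may contradict a consensus. For agents who simply want to be right, \citet{SmS00} determine when learning is complete and \citet{HMT18} determine how fast it can be. To my knowledge, both questions have remained open for agents who want to look able, outside parametric cases.

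I take up these two questions. Senders speak in turn about a fixed state. Each has a private signal, whose accuracy depends on her type, and hears all earlier reports. A market later assesses her type from the reports and the state, and she maximizes this assessment. I measure learning by the loss of a receiver who acts on the first $n$ reports.

My first main result concerns senders who know whether their type is high or low. The state may range over any compact set of real numbers. Signals have monotone likelihood ratios, and the high type's signal is more accurate and more often extreme. I show that there is an equilibrium in which every sender reports whether her signal exceeds an interior cutoff, and that learning is complete in every such equilibrium. The receiver's loss falls exponentially with finitely many states, and at rate $1/n$ with an interval of states. These are the orders that public signals would deliver. With two states and bounded signals, senders who care only about their reputations thus reveal the state exponentially fast, whereas senders who want to be right never reveal it.

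My second main result identifies what each report contributes in the long run. As the public grows confident, the two reports must earn the same reputation in the state that everyone expects. Dissent is then costless, so the sender keeps responding to her signal. Under a uniqueness condition that holds in the standard examples, the cutoffs converge to an explicit limit, which determines the constant in the $1/n$ rate.

My third main result determines how much self-knowledge is needed. It has two states, but allows any set of types, any finite set of reports, and any private information about one's own type. For each cutoff and each state, consider how much a correct report raises the sender's reputation relative to an incorrect one. Among equilibria in which information is transmitted under strict incentives, learning can be exponentially fast if and only if, in each state, this reward vanishes at some cutoff. It can be complete if and only if the reward, suitably weighted, comes arbitrarily close to zero. In a standard example these conditions reduce to a single threshold for the accuracy of the sender's self-assessment. Learning is incomplete below the threshold and can be exponentially fast from the threshold on.

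I end with several variants. In one of them the state is never revealed. The reports of later senders then supply the verification that disciplines earlier ones.

\paragraph{Related literature.}
The idea on which I build is due to \citet{V25}. In a model with one sender, two states, two types, and ordered hazard rates, he shows that the equilibrium cutoff lies between two \emph{crossing beliefs}, at which the types' belief distributions intersect in one state or the other. His proof shows that these beliefs correspond to signals that do not depend on the prior. He uses them to study whether advice affects a single decision, and does not consider learning. Under his assumptions, exponential learning is a short step from his characterization. My contributions are to establish existence and prior-free bounds for general ordered states, to find the counterpart of crossing that governs the exact speed, and to show that with two states crossing is necessary as well as sufficient for fast learning.

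That self-knowledge encourages dissent and sustains informative reports is known from the parametric models of \citet{T94}, \citet{AC99}, \citet{L04}, and \citet{OS01,OS06b}. \citet{DP08} show that career concerns keep prices from converging to values in a trading model, and that a little self-knowledge does not change this. \citet{HO26} study an expert and a quack who compete for selection by a judge. They too fix the expert's strategy and solve for the other speaker's response, in their case through a zero-sum game.

In the model of \citet{B92} and \citet{BHW92}, with two states and two actions, learning is complete if and only if signals are unbounded \citep{SmS00}, and even then the public log odds grow sublinearly \citep{HMT18}. Learning is also slow in the continuous model of \citet{Vi93}. \citet{RV19}, \citet{A25}, and \citet{BHJ26} ask when the agents' own expected number of mistakes is finite, respectively under rationality, misspecification, and a planner's intervention. My criterion is different: the senders may go on issuing incorrect reports, and it is their audience that learns quickly.

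\section{Model}
\label{sec:model}

A state $s$ is drawn once from a prior $\mu_0$, whose support $S\subset\bR$ is compact and has at least two points. Senders $n=1,2,\dots$ speak in turn. Sender $n$ has a type $t_n\in\{h,l\}$, which is high with probability $p\in(0,1)$ in every state, and a signal $x_n$ in an open interval $X$. Given the state, the pairs $(t_n,x_n)$ are independent and identically distributed. The signal has distribution function $F(x|t,s)$ and a density $f(x|t,s)$ that is positive and continuous on $X\times S$. By Scheff\'e's lemma, $s\mapsto f(\cdot|t,s)$ is continuous in $L^1$, so $F$ is continuous in $(x,s)$.

Sender $n$ observes $t_n$, $x_n$, and all earlier reports, and sends a report $m_n\in\{0,1\}$. A market eventually sees all reports and the state. Her payoff is her reputation, the probability that the market then assigns to $t_n=h$.

Say that the low type's signal $y$ is \emph{above} (resp., \emph{below}) the high type's signal $x$ if $f(y|l,s)/f(x|h,s)$ is nonconstant and weakly increasing (resp., decreasing) in $s$. I maintain the following until Section~\ref{sec:self}.

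\begin{assumption}[Ranked monotone experiments]\label{a:main}\leavevmode
\begin{itemize}\itemsep0em
\item[\textnormal{(a)}] For $s<s'$, the ratio $f(x|t,s')/f(x|t,s)$ is increasing in $x$, strictly if $t=h$ and weakly if $t=l$.
\item[\textnormal{(b)}] For $x,y\in X$ and $s<s'$, if $F(x|h,s)\le F(y|l,s)$, then $F(x|h,s')<F(y|l,s')$.
\item[\textnormal{(c)}] There are $\ux<\bar x$ in $X$ such that, in every state $s$,
\begin{align*}
\bP[\,y\text{ is not above }x\mid l,s\,]&\le F(x|h,s) &&\text{for } x\le \ux,\\
\bP[\,y\text{ is not below }x\mid l,s\,]&\le 1-F(x|h,s) &&\text{for } x\ge \bar x.
\end{align*}
\end{itemize}
\end{assumption}

Part (a) is the monotone likelihood ratio property. It makes $F(x|t,s)$ decreasing in $s$, strictly for the high type, and it allows the low type to be wholly uninformed. Part (b) is a strict form of the accuracy order of \citet{Le88}. Part (c) says that extreme evidence reaches the high type at least as often as the low type. With two states, it follows from the nested supports assumed by \citet{V25}.

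\begin{example}\label{e:normal}
The signal is normal with mean $s$ and precision $\tau_t$, where $\tau_h>\tau_l>0$.
\end{example}

\begin{example}\label{e:linear}
Let $X=(-1,1)$, $S\subseteq[-1,1]$, and $f(x|t,s)=(1+k_txs)/2$, where $0\le k_l<k_h\le1$. This is the multiplicative linear experiment of \citet{OS06a}. Its likelihood ratios are bounded if $k_h<1$.
\end{example}

Appendix~\ref{app:details} verifies Assumption~\ref{a:main} in both examples.

Let $\mu_n$ be the public belief about the state after $n$ reports. Given the state and the first $n$ reports, later reports are independent of $t_n$. Hence, at a given history, a sender's reputation is a function $r(m,s)$ of her own report and the state, and it is determined by her own conjectured strategy.

\begin{definition}[Equilibrium]
A stage equilibrium at belief $\mu$ is a reporting strategy and a function $r$, derived from that strategy by Bayes' rule whenever possible, such that for each type $t$ and almost every signal $x$, every report used maximizes $\int r(m,s)f(x|t,s)\diff\mu(s)$. An equilibrium prescribes after each history a stage equilibrium at the public belief.
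\end{definition}

A stage equilibrium has \emph{cutoffs} $c=(c^h,c^l)\in X^2$ if type $t$ reports 1 exactly when $x>c^t$. A \emph{cutoff equilibrium} has cutoffs after every history. In a cutoff equilibrium, every history has positive probability in every state, so every public belief has support $S$. As usual in cheap talk, babbling is also an equilibrium.

After report $n$, a receiver chooses a real number and loses its squared distance from the state. His expected loss is $V_n:=\bE[\Var(\mu_n)]$.

\begin{definition}[Learning]
Learning is complete if $V_n\to0$. It is exponentially fast if $V_n\le Ce^{-\gamma n}$ for all $n$ and some $C,\gamma>0$.
\end{definition}

By martingale convergence, learning is complete exactly when the public belief converges almost surely to the point mass on the true state.

At a given history, let $a(s)$ and $b(s)$ be the probabilities that the high and the low type report 1 in state $s$, and let $P:=pa+(1-p)b$. The gain from reporting 1 in state $s$ is
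\begin{equation}\label{eq:w}
w(s):=r(1,s)-r(0,s)=\frac{p\,a(s)}{P(s)}-\frac{p(1-a(s))}{1-P(s)}=\frac{p(1-p)(a(s)-b(s))}{P(s)(1-P(s))}.
\end{equation}
Call a continuous function $w$ on $S$ \emph{upcrossing} if $w(s)\ge0$ implies $w(s')>0$ for all $s'>s$.

\begin{lemma}\label{l:up}
If the high type uses a cutoff in $X$, then $w$ is upcrossing for every strategy of the low type.
\end{lemma}

Appendix~\ref{app:proofs} collects the proofs. The lemma says that no strategy lets the low type track the state as closely as the high type does. Report 1 can therefore be good news about ability only in the higher states.

\section{Informative equilibrium}

This section shows that cutoff equilibria exist and that no public belief can push the cutoffs to the edge of the signal space.

\begin{proposition}\label{p:exist}
There is a compact set $K\subset[\ux,\bar x]\times X$, depending only on the experiments, such that the following hold at every belief $\mu$ with support $S$.
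\begin{enumerate}\itemsep0em
\item A stage equilibrium with cutoffs exists.
\item In every such stage equilibrium, $c\in K$. The high type strictly prefers her report at every signal other than her cutoff. So does the low type, if her likelihood ratios are strictly monotone.
\end{enumerate}
\end{proposition}

With two states, both types share one cutoff belief and existence is a matter of solving one equation. With more states, the two types' beliefs need not be comparable, and the reputations form a whole function of the state. I recover a single equation by solving for the low type first. Fix the high type's cutoff, and thus $a$. The low type best replies to the reputations that her own strategy induces when $b$ maximizes
\begin{equation}\label{eq:J}
J(a,b):=\int\big[a\log P+(1-a)\log(1-P)\big]\diff\mu .
\end{equation}
She acts as if she were minimizing the relative entropy between the high type's reports and those of the whole population. The function $J$ is a strictly concave potential, of the kind that \citet{BMW56} use for congestion, so her response is unique and continuous. It remains to make the high type indifferent at her cutoff.

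That cutoff cannot be extreme. Suppose it were so low that the high type reported 0 only on exceptional evidence. By Lemma~\ref{l:up}, the low type would report 1 at every signal above the cutoff. By Assumption~\ref{a:main}(c), she would then report 0 no more often than the high type in any state. Report 0 would signal ability whatever the state turned out to be, and every sender would prefer it. The public belief plays no role in this argument.

\section{Learning}

\subsection{Order of the speed}

Write $P_c(s):=1-pF(c^h|h,s)-(1-p)F(c^l|l,s)$ for the probability of report 1 under cutoffs $c$. For $c\in K$ and $s<s'$,
\begin{equation}\label{eq:kappa}
P_c(s')-P_c(s)\ \ge\ \kappa(s,s'):=p\min_{x\in[\ux,\bar x]}\big|F(x|h,s)-F(x|h,s')\big|\ >\ 0 .
\end{equation}
Every report thus separates any two states by a margin that does not depend on the history. This gives my first main result.

\begin{theorem}[No herding]\label{t:learn}
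A cutoff equilibrium exists. In every cutoff equilibrium:
\begin{enumerate}\itemsep0em
\item Learning is complete.
\item If $S$ is finite, learning is exponentially fast.
\item If $S$ is an interval and $\partial_sF(x|h,s)$ is continuous and negative on $X\times S$, then $V_n\le C/n$ for some $C$.
\end{enumerate}
The constants depend neither on the prior nor on the equilibrium.
\end{theorem}

Publishing every type and signal would not improve these orders, provided in part 3 that the Fisher information is finite and the prior is smooth.

The contrast with senders who want to be right comes from the cost of dissent. For them this cost is fixed, so a stronger consensus requires a stronger signal to contradict it. Here the market sets the cost. As dissent becomes rarer, it is increasingly attributed to the high type, and the cost falls to zero before dissent disappears.

\subsection{Exact speed}

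I now compute the constant for a continuum of states.

\begin{assumption}[Smoothness]\label{a:smooth}
$S$ is an interval on which $\mu_0$ has a positive continuous density. The derivatives $\partial_sf$, $\partial_sF$, and $\partial_s^2F$ exist and are continuous on $X\times S$ for both types. If $F(x|h,s)=F(y|l,s)$, then $\partial_sF(x|h,s)<\partial_sF(y|l,s)$.
\end{assumption}

The last condition is the differential form of Assumption~\ref{a:main}(b). Call $c\in X^2$ a \emph{crossing pair} at state $s$ if
\begin{equation}\label{eq:pair}
F(c^h|h,s)=F(c^l|l,s)\qquad\text{and}\qquad \partial_s\log f(c^h|h,s)=\partial_s\log f(c^l|l,s).
\end{equation}
A crossing pair is a point at which the two types' distributions of the score $\partial_s\log f$ intersect in state $s$. It is the local counterpart of a crossing belief.

\begin{theorem}[Speed of learning]\label{t:speed}
Let Assumption~\ref{a:smooth} hold, and let $s$ be an interior state with at most one crossing pair. Then $s$ has a crossing pair $c^\dagger$. In every cutoff equilibrium, almost surely in state $s$, the cutoffs converge to $c^\dagger$ and
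\[
n\Var(\mu_n)\to\frac1{I(s)},\qquad\text{where}\quad I(s):=\frac{P_{c^\dagger}'(s)^2}{P_{c^\dagger}(s)(1-P_{c^\dagger}(s))}>0 .
\]
\end{theorem}

The derivative in $I(s)$ is taken with the cutoffs held fixed. The first equality in \eqref{eq:pair} arises because the sender is nearly sure of $s$, so neither report can carry a better reputation in that state. Her choice then turns on whether the state is slightly higher or slightly lower than the public thinks. The score summarizes her evidence on this question, and so the two marginal senders must have equal scores.

In Example~\ref{e:normal}, the unique crossing pair is $(s,s)$, and
\[
I(s)=\frac2\pi\big(p\sqrt{\tau_h}+(1-p)\sqrt{\tau_l}\big)^2 .
\]
With public types and signals, each sender would add precision $p\tau_h+(1-p)\tau_l$. When the types are close, reputational reports retain about $2/\pi$ of this, which is the familiar efficiency of a sample median. In Example~\ref{e:linear} with an uninformed low type, $I(s)=p^2k_h^2/(4-k_h^2s^2)$. This is quadratic in $p$, whereas public information is linear in $p$, because the uninformed senders cover the informed ones with noise.

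\section{Self-knowledge}
\label{sec:self}

So far, senders have known their types. I now allow them any information about their types, and characterize when learning is possible.

Let $S=\{0,1\}$ and drop Assumptions~\ref{a:main} and~\ref{a:smooth}. Types and signals lie in arbitrary measurable spaces. The type is independent of the state and has market value $v(t)\in[0,1]$, and the sender's payoff is her expected value given the reports and the state. Her only private information is her signal $x$, which includes whatever she knows about her type. Reports lie in any finite set with at least two elements.

Subscripts on $\bE$ and $\bP$ denote the state. I assume that the two laws of $x$ are mutually absolutely continuous. The likelihood ratio $\ell$ of state 1 to state 0 has a continuous distribution function $F_s$ in state $s$, and $\bE_s|\log\ell|<\infty$. Let $L=(\ul,\bar\ell)$ be the interval on which $0<F_0<1$. For a cutoff $c\in L$, define the \emph{rewards} for a correct report:
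\begin{align*}
R_0(c)&:=\bE_0[v\mid\ell\le c]-\bE_0[v\mid\ell>c],&
R_1(c)&:=\bE_1[v\mid\ell>c]-\bE_1[v\mid\ell\le c].
\end{align*}
They are continuous and depend only on the primitives. With two known types, the zeros of $R_0$ and $R_1$ are the likelihood ratios of the crossing beliefs in \citet{V25}.

\begin{assumption}[Ability helps]\label{a:self}\leavevmode
\begin{itemize}\itemsep0em
\item[\textnormal{(a)}] $\max\{R_0(c),R_1(c)\}>0$ for every $c\in L$.
\item[\textnormal{(b)}] $\liminf_{c\downarrow\ul}R_0(c)>0$ and $\liminf_{c\uparrow\bar\ell}R_1(c)>0$.
\end{itemize}
\end{assumption}

Part (a) says that being right is good news in at least one state. Part (b) says that being right on the strongest evidence is good news.

An equilibrium is \emph{regular} if, after each history on path, either the sender babbles, meaning that her report is independent of her signal, or almost surely exactly one of the reports sent on path is optimal for her. Regularity rules out only the informative use of reports that yield identical reputations in both states.\footnote{For instance, a high type who can garble her signal into the low type's may do so, after which both types report the garbled signal. Reputations never move, and every sender is indifferent among all reports. None of my positive results uses such behavior.}

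\begin{theorem}[When reputation permits learning]\label{t:iff}
Let Assumption~\ref{a:self} hold.
\begin{enumerate}\itemsep0em
\item Learning is complete in some regular equilibrium if and only if
\begin{equation}\label{eq:complete}
\inf_{c\in L}\ c\,|R_1(c)|=0\qquad\text{and}\qquad\inf_{c\in L}\ \frac{|R_0(c)|}{c}=0 .
\end{equation}
\item Learning is exponentially fast in some regular equilibrium if and only if $R_0$ and $R_1$ each have a zero in $L$.
\end{enumerate}
In both parts, two reports suffice.
\end{theorem}

To see the logic, let $\lambda$ be the public odds of state 1. A sender at cutoff $c$ is indifferent between two reports when
\begin{equation}\label{eq:indiff}
\lambda\,c\,R_1(c)=R_0(c).
\end{equation}
As $\lambda$ grows, $cR_1(c)$ must vanish. If $R_1$ has a zero, the cutoff can settle there and reports remain informative. Otherwise the cutoff must run to the edge of $L$, and reports lose their content. If $cR_1(c)$ cannot vanish at all, senders must babble once the public is confident enough.

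A sender who is paid for being right has $R_0=R_1=1$. With these values, \eqref{eq:complete} becomes the unbounded-signals condition of \citet{SmS00}, and the condition in part 2 always fails, in line with \citet{HMT18}. Since $|R_s|\le1$, unbounded signals imply \eqref{eq:complete} here too. They are not necessary for it, as the next example shows.

\begin{example}\label{e:self}
Label the states $\omega=-1,1$. The two types are equally likely, with $v(h)=1$ and $v(l)=0$. The sender sees $z\in(-1,1)$, which has density $(1+kz\omega)/2$ for the high type and is uniform for the low type, where $k\in(0,1]$. She also sees a self-assessment, which matches her type with probability $q\in(\frac12,1)$ and is independent of $(z,\omega)$ given her type. If
\[
q\ \ge\ \frac12+\frac k4,
\]
then learning is exponentially fast in some regular equilibrium. Otherwise it is incomplete in every regular equilibrium. Appendix~\ref{app:details} has the calculation.
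\end{example}

When the sender knows her type, so that $t$ is a function of $x$, crossing need not be assumed. Define
\[
\Psi(c):=\Cov\big(v(t),\ \bE_0[(c-\ell)^+\mid t]\big),\qquad c>0 .
\]
Up to a positive affine transformation, $\bE_0[(c-\ell)^+\mid t]$ is what type $t$ would earn in a binary decision problem with threshold $c$. So $\Psi(c)>0$ says that more valuable types tend to do better in that problem.

\begin{proposition}\label{p:known}
Suppose that senders know their types, and drop Assumption~\ref{a:self}. If $\Psi(c)>0$ for some $c$, then learning is exponentially fast in some regular equilibrium. Otherwise, in every regular equilibrium, all senders babble.
\end{proposition}

Thus, if such senders can strictly prefer to convey information at one public belief, they can reveal the state exponentially fast from any prior. No ranking of the types' experiments is needed. The proof finds the two crossing points as maximizers of $\Psi(c)$ and of $\Psi(c)/c$.

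\section{Concluding comments}

Whether reputational concerns stop learning depends on whether being wrong can cease to be bad news about ability. I finish with three variants of the model and the limits of the analysis.

\paragraph{No revelation of the state.}
Reputational cheap talk ordinarily relies on an outside source that reveals the state. In a long sequence, the senders themselves are that source.

\begin{proposition}\label{p:norev}
Every cutoff equilibrium of the model in Section~\ref{sec:model} remains an equilibrium, with the same payoffs, if the market observes the infinite sequence of reports but never the state.
\end{proposition}

The same proof applies to the equilibria with complete learning constructed for Section~\ref{sec:self} and below.

\paragraph{Many types and many states.}
Take two laws of $(t,x)$ as in Section~\ref{sec:self}. Now let $S\subseteq[0,1]$ be compact, and let the law in state $s$ be their mixture with weights $1-s$ and $s$.

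\begin{proposition}\label{p:mix}
In this model, if senders know their types and $\Psi(c)>0$ for some $c$, then there is an equilibrium, with almost surely strict incentives, in which $V_n\le C/n$ for some $C$.
\end{proposition}

This covers the environment of \citet{OS06a}, with a continuum of abilities $t\in[0,1]$, a strictly increasing value $v$, and an observation $z\in(-1,1)$ with density $(1+tz(2s-1))/2$. There, $\Psi(1)=\Cov(v(t),t/2)>0$. Telling their experts their own abilities therefore replaces incomplete learning with learning at rate $1/n$.

\paragraph{A concern for being right.}
Suppose that, with two states and two reports, a correct report also earns a bonus $\alpha>0$. This replaces $R_s$ by $R_s+\alpha$ in \eqref{eq:indiff}. Under Assumption~\ref{a:self}(a), the construction for Theorem~\ref{t:iff} still gives exponentially fast learning whenever each $R_s$ takes a value at most $-\alpha$. Fast learning thus survives a small concern for accuracy if both rewards are somewhere negative.

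\paragraph{Scope.}
Theorems~\ref{t:learn} and~\ref{t:speed} use two types and ordered states, and I do not know how far they extend beyond Proposition~\ref{p:mix}. The necessity claims in Theorem~\ref{t:iff} concern regular equilibria. None of the results eliminates babbling.

\appendix

\section{Omitted details}
\label{app:details}

\subsection{Example \ref{e:normal}}

Let $\Phi$ be the standard normal distribution function, so that $F(x|t,s)=\Phi(\sqrt{\tau_t}(x-s))$. Assumption~\ref{a:main}(a) is standard. Assumption~\ref{a:main}(b) and the last condition of Assumption~\ref{a:smooth} follow from $\tau_h>\tau_l$.

For (c), let $S\subseteq[-M,M]$. On $[-M,M]$, the derivative in $s$ of $\log[f(y|l,s)/f(x|h,s)]$ is $\tau_ly-\tau_hx+(\tau_h-\tau_l)s\ge\tau_ly-\tau_h(x+M)$. So every $y>\tau_h(x+M)/\tau_l$ is above $x$, and
\[
\bP[\,y\text{ is not above }x\mid l,s\,]\le\Phi\Big(\frac{\tau_h(x+M)}{\sqrt{\tau_l}}+\sqrt{\tau_l}M\Big).
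\]
Since $\tau_h/\sqrt{\tau_l}>\sqrt{\tau_h}$, for all sufficiently negative $x$ this is at most $\Phi(\sqrt{\tau_h}(x-M))\le F(x|h,s)$. The upper tail is symmetric.

Finally, \eqref{eq:pair} reads $\sqrt{\tau_h}(c^h-s)=\sqrt{\tau_l}(c^l-s)$ and $\tau_h(c^h-s)=\tau_l(c^l-s)$, so $c^h=c^l=s$. There $P_c(s)=\frac12$ and $P_c'(s)=(p\sqrt{\tau_h}+(1-p)\sqrt{\tau_l})/\sqrt{2\pi}$.

\subsection{Example \ref{e:linear}}

Assumption~\ref{a:main}(a) follows by differentiation. Since $F(x|t,s)=(1+x)/2-k_ts(1-x^2)/4$,
\[
F(y|l,s)-F(x|h,s)=\frac{y-x}2+sd,\qquad d:=\frac{k_h(1-x^2)-k_l(1-y^2)}4 .
\]
If $d\le0$, then $x^2>y^2$ and $4|d|\le k_l(x^2-y^2)<2|x-y|$, so this affine function of $s$ has no zero in $[-1,1]$. Hence its slope is positive whenever it has such a zero. This gives (b) and the last condition of Assumption~\ref{a:smooth}. The signal $y$ is above $x$ if $k_ly>k_hx$ and below $x$ if $k_ly<k_hx$. So (c) holds with $\bar x=-\ux$ anywhere in $(k_l/k_h,1)$.

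Equal scores mean $k_hc^h=k_lc^l$. The function $y\mapsto F(y|l,s)-F(k_ly/k_h|h,s)$ has derivative $(1+k_lys)(1-k_l/k_h)/2>0$, so there is at most one crossing pair. If $k_l=0$, then $c^h=0$, $P_c(s)=\frac12+k_hs/4$, and $P_c'(s)=pk_h/4$.

\subsection{Example \ref{e:self}}

Let $y=qkz$ after a favorable self-assessment and $y=(1-q)kz$ after an unfavorable one. Then $\ell=(1+y)/(1-y)$, which is bounded away from zero and infinity. Write a cutoff for $y$ as $qku$, with $u\in(-1,1)$. Let $u_0:=(1-q)/q$, and let $\tilde u$ be the point of $[-1,1]$ nearest to $u/u_0$. In state $\omega$, the probability that the high type exceeds the cutoff, less the probability that the low type does, is
\[
A_\omega(u)=\frac{2q-1}2(\tilde u-u)+\frac{k\omega}4\big[q(1-u^2)+(1-q)(1-\tilde u^2)\big].
\]
By \eqref{eq:w}, $R_0$ has the sign of $-A_{-1}$, and $R_1=A_1/[4P(1-P)]$, where $P$ is the probability of exceeding the cutoff in state 1. Assumption~\ref{a:self}(a) holds because $A_1>A_{-1}$. By symmetry, it remains to study $R_1$.

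For $|u|\ge u_0$, we have $P(1-P)\le1-|u|$, $q(1+|u|)\ge1$, and
\begin{equation}\label{eq:A}
A_1(u)=(1-|u|)\Big[\frac{kq(1+|u|)}4+\operatorname{sgn}(u)\frac{2q-1}2\Big].
\end{equation}
So $R_1\ge k/16$ for $u\ge u_0$, which gives Assumption~\ref{a:self}(b). Put $\delta:=k/4-(2q-1)/2$, so that $A_1(-u_0)=(1-u_0)\delta$. The function $A_1$ is positive on $[0,1)$ and increasing on $[-u_0,0]$.

If $q\ge\frac12+\frac k4$, then $\delta\le0$ and $R_1$ has a zero. Otherwise $\delta>0$. Then $R_1$ is positive on the compact set $[-u_0,u_0]$, and it is at least $\delta/4$ elsewhere by \eqref{eq:A}, so \eqref{eq:complete} fails. Theorem~\ref{t:iff} gives both claims.

\section{Proofs}
\label{app:proofs}

\subsection{Proof of Lemma \ref{l:up}}

Let $\sigma(y)$ be the probability that the low type reports 1 at signal $y$. Both $a$ and $b$ are continuous, and $0<a<1$. Suppose $a(s)\ge b(s)$, and let $s'>s$. Choose $y_0\in X$ with $1-F(y_0|l,s)=a(s)$, and put $k:=f(y_0|l,s')/f(y_0|l,s)$. As in the Neyman--Pearson lemma, Assumption~\ref{a:main}(a) gives
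\[
\big(\one\{y>y_0\}-\sigma(y)\big)\big(f(y|l,s')-kf(y|l,s)\big)\ge0\qquad\text{for all }y .
\]
Integrating, $1-F(y_0|l,s')-b(s')\ge k(a(s)-b(s))\ge0$. By Assumption~\ref{a:main}(b), $a(s')>1-F(y_0|l,s')$. Hence $a(s')>b(s')$, and the claim follows from \eqref{eq:w}. \qed

\subsection{Proof of Proposition \ref{p:exist}}

I use a version of the single-crossing argument of \citet{KR56}.

\begin{lemma}\label{l:KR}
Let $w$ be upcrossing, let $\nu$ be a finite measure with support $S$, and let $\rho$ be positive, continuous, and nonconstant on $S$. If $\rho$ is weakly increasing and $\int w\diff\nu\ge0$, then $\int w\rho\diff\nu>0$. If $\rho$ is weakly decreasing and $\int w\diff\nu\le0$, then $\int w\rho\diff\nu<0$.
\end{lemma}

\begin{proof}
Let $s_0$ be the least state with $w\ge0$, or $\max S$ if there is none. Then $w<0$ below $s_0$ and $w>0$ above it. In the first case, $w\cdot(\rho-\rho(s_0))$ is continuous, nonnegative, and somewhere positive. So $\int w\rho\diff\nu>\rho(s_0)\int w\diff\nu\ge0$. The second case is symmetric.
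\end{proof}

Given a gain $w$, let $g_t(x):=\int w(s)f(x|t,s)\diff\mu(s)$. This function is continuous, and its sign is that of type $t$'s preference for report 1 at signal $x$.

\medskip\noindent\emph{Step 1: bounds on the high type's cutoff.}
Suppose that the high type uses a cutoff $c^h\in X$ and that the low type's strategy is a best reply to the resulting $w$. I claim that
\begin{equation}\label{eq:sign}
g_h(c^h)<0\ \text{ if }c^h\le\ux,\qquad g_h(c^h)>0\ \text{ if }c^h\ge\bar x .
\end{equation}
Suppose $c^h\le\ux$ and $g_h(c^h)\ge0$. By Lemma~\ref{l:up}, and Lemma~\ref{l:KR} with $\diff\nu=f(c^h|h,\cdot)\diff\mu$, we have $g_l(y)>0$ at every $y$ above $c^h$. The low type reports 1 at almost all such signals. Assumption~\ref{a:main}(c) then gives $1-b\le1-a$, so $w\le0$ on $S$. Since $w$ is upcrossing, $w(\min S)<0$. Hence $g_h(c^h)<0$, a contradiction. The other claim is symmetric.

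\medskip\noindent\emph{Step 2: the low type's response.}
Let $B\subset C(S)$ be the set of functions $b=\int\sigma(y)f(y|l,\cdot)\diff y$, with $\sigma:X\to[0,1]$ measurable. It is convex and bounded. It is equicontinuous because $s\mapsto f(\cdot|l,s)$ is continuous in $L^1$. It is closed because the set of strategies is weak$^*$ sequentially compact in $L^\infty(X)$. So $B$ is compact.

For $x\in X$, let $a_x:=1-F(x|h,\cdot)$. Since $P\ge pa_x$ and $1-P\ge p(1-a_x)$, the function $J(a_x,b)$ in \eqref{eq:J} is continuous on $X\times B$. It is strictly concave in $b$ because $\mu$ has support $S$. It therefore has a unique maximizer $b_x\in B$, which is continuous in $x$ by the maximum theorem. Let $w_x$ be the gain induced by $(a_x,b_x)$. For every $b\in B$, the derivative of $J$ in the direction $b-b_x$ is
\[
(1-p)\int\Big(\frac{a_x}P-\frac{1-a_x}{1-P}\Big)(b-b_x)\diff\mu=\frac{1-p}p\int w_x(b-b_x)\diff\mu\le0 .
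\]
So $b_x$ maximizes $\int w_xb\diff\mu=\int\sigma(y)g_l(y)\diff y$. Any strategy that generates $b_x$ is thus a best reply to $w_x$.

\medskip\noindent\emph{Step 3: existence.}
The function $x\mapsto\int w_x(s)f(x|h,s)\diff\mu(s)$ is continuous. By \eqref{eq:sign}, it has a zero $c^h\in(\ux,\bar x)$. Fix $w=w_{c^h}$ and $b=b_{c^h}$. By Lemma~\ref{l:KR} and Assumption~\ref{a:main}(a), $g_h<0$ to the left of $c^h$ and $g_h>0$ to its right. So the high type's cutoff is a strict best reply.

For the low type, let $y<y'$ and $g_l(y)\ge0$. Either $f(y'|l,\cdot)$ is proportional to $f(y|l,\cdot)$, so that $g_l(y')$ has the sign of $g_l(y)$, or $g_l(y')>0$ by Lemma~\ref{l:KR}. Thus $X$ consists of three consecutive intervals, possibly empty, on which $g_l$ is negative, zero, and positive. On the middle interval, $f(y|l,s)$ has the product form $\alpha(y)\beta(s)$. A strategy on that interval affects $b$ only through $\int\sigma\alpha$, and a cutoff can match this integral. So $b$ is generated by a best reply with a cutoff $c^l$, possibly at an endpoint of $X$.

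\medskip\noindent\emph{Step 4: bounds on the low type's cutoff.}
Since $w$ is upcrossing and $g_h(c^h)=0$, we have $w(\min S)<0<w(\max S)$. By \eqref{eq:w} and $c^h\in[\ux,\bar x]$,
\[
F(c^l|l,\min S)<F(\bar x|h,\min S)<1,\qquad F(c^l|l,\max S)>F(\ux|h,\max S)>0 .
\]
These inequalities confine $c^l$ to a compact interval $Y\subset X$ that depends only on the experiments. This proves part 1.

Let $K:=[\ux,\bar x]\times Y$. In any stage equilibrium with cutoffs, continuity gives $g_h(c^h)=g_l(c^l)=0$. Steps 1 and 4 then give $c\in K$, and Lemma~\ref{l:KR} gives the strict preferences. This proves part 2. \qed

\subsection{Proof of Theorem \ref{t:learn}}

The next lemma is used again in later proofs.

\begin{lemma}\label{l:est}
Let reports be binary, and let $P_i(\theta)$ be the probability that $m_i=1$ in state $\theta$, given the earlier reports. Let $\kappa:S^2\to\bR$ be continuous, symmetric, zero on the diagonal, and positive off it. Suppose that, after every history, $P_i$ is continuous and $P_i(\theta')-P_i(\theta)\ge\kappa(\theta,\theta')$ for $\theta<\theta'$. Then there are functions $\theta_n$ of the first $n$ reports such that, in every state $s$ and for every $\varepsilon>0$,
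\[
\bE_s[\kappa(\theta_n,s)^2]\le\frac1n,\qquad \bP_s[\kappa(\theta_n,s)\ge\varepsilon]\le2e^{-n\varepsilon^2/2},
\]
and $\theta_n\to s$ almost surely.
\end{lemma}

\begin{proof}
Let $Z_n(\theta):=\sum_{i\le n}(m_i-P_i(\theta))$, and let $\theta_n$ minimize $|Z_n|$ on $S$. Then
\[
n\kappa(\theta_n,s)\le|Z_n(\theta_n)-Z_n(s)|\le2|Z_n(s)| .
\]
In state $s$, $Z_n(s)$ is a martingale, each of whose increments lies, given the past, in an interval of length one. So $\bE_s[Z_n(s)^2]\le n/4$. The martingale form of the inequality of \citet{H63} gives $\bP_s[|Z_n(s)|\ge z]\le2e^{-2z^2/n}$. Both bounds follow. By the Borel--Cantelli lemma, $\kappa(\theta_n,s)\to0$ almost surely, and compactness gives $\theta_n\to s$.
\end{proof}

Applying Proposition~\ref{p:exist} history by history yields a cutoff equilibrium. In any cutoff equilibrium, Lemma~\ref{l:est} applies with $\kappa$ from \eqref{eq:kappa}. The receiver can choose $\theta_n$, so $V_n\le\bE[(\theta_n-s)^2]$.

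Part 1 follows by bounded convergence. For part 2, let $\varepsilon$ be the least value of $\kappa$ off the diagonal. Then $V_n\le2(\max S-\min S)^2e^{-n\varepsilon^2/2}$. For part 3, let $\kappa_0>0$ be the minimum of $-p\,\partial_sF(x|h,s)$ on $[\ux,\bar x]\times S$. Then $\kappa(s,s')\ge\kappa_0|s-s'|$, so $V_n\le1/(\kappa_0^2n)$. \qed

\subsection{Proof of Theorem \ref{t:speed}}

Let $\Lambda_n(\theta)$ be the log likelihood of the first $n$ reports in state $\theta$. Each of its summands is $\log P_c(\theta)$ or $\log(1-P_c(\theta))$ for some $c\in K$. These functions and their first two derivatives in $\theta$ are continuous on the compact set $K\times S$. They are therefore uniformly bounded and equicontinuous in $\theta$. In particular, the functions $\Lambda_n/n$ have a common Lipschitz constant. All statements below hold almost surely in state $s$. I use twice that averages of bounded martingale differences tend to zero.

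\medskip\noindent\emph{Step 1: concentration.}
Fix $\theta$. By Pinsker's inequality and \eqref{eq:kappa}, each increment of $\Lambda_n(\theta)-\Lambda_n(s)$ has conditional mean at most $-2\kappa(\theta,s)^2$. So $\limsup_n(\Lambda_n(\theta)-\Lambda_n(s))/n\le-2\kappa(\theta,s)^2$, simultaneously for all $\theta$ in a countable dense set. By the Lipschitz bound and compactness, for every open interval $U\ni s$ there is $\eta>0$ such that, for large $n$,
\begin{equation}\label{eq:tail}
\Lambda_n(\theta)\le\Lambda_n(s)-\eta n\qquad\text{for all }\theta\in S\setminus U .
\end{equation}
Let $\hat\theta_n$ maximize $\Lambda_n$. By \eqref{eq:tail}, $\hat\theta_n\to s$. The difference $\Lambda_n-\Lambda_n(\hat\theta_n)$ is bounded below, uniformly in $n$, within distance $1/n$ of $\hat\theta_n$. Hence $\int e^{\Lambda_n-\Lambda_n(\hat\theta_n)}\diff\mu_0$ is at least a constant times $1/n$. For some $C$, it follows that the density of $\mu_n$ is at most $Cn$ everywhere, and at most $Cne^{-\eta n}$ outside $U$ for large $n$.

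\medskip\noindent\emph{Step 2: the cutoffs.}
Let $c_n\in K$ be the cutoffs used at belief $\mu_n$, let $w_n$ be the gain they induce, and let $\rho_n(\theta):=f(c_n^h|h,\theta)/f(c_n^l|l,\theta)$. Both types are indifferent at their cutoffs, so
\begin{equation}\label{eq:both}
\int w_n(\theta)f(c_n^l|l,\theta)\diff\mu_n=0=\int w_n(\theta)\rho_n(\theta)f(c_n^l|l,\theta)\diff\mu_n .
\end{equation}
Consider a subsequence along which $c_n\to c$. Then $w_n\to w$ and $\rho_n\to\rho$ in $C^1(S)$, where $w$ and $\rho$ correspond to $c$. By Step 1 and \eqref{eq:both}, $w(s)=0$. This is the first equality in \eqref{eq:pair}. Assumption~\ref{a:smooth} and \eqref{eq:w} then give $w'(s)>0$.

Suppose $\rho'(s)>0$. There are an open interval $U\ni s$ and $\varepsilon>0$ such that, far along the subsequence, $w_n'\ge\varepsilon$ and $\rho_n'\ge\varepsilon$ on $U$, and $w_n$ has a zero $s_n\in U$. By \eqref{eq:both},
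\[
\int w_n(\theta)\big(\rho_n(\theta)-\rho_n(s_n)\big)f(c_n^l|l,\theta)\diff\mu_n=0 .
\]
On $U$, the integrand is at least a positive constant times $(\theta-s_n)^2$. By Step 1, $\mu_n$ puts mass at most $1/2$ within distance $1/(4Cn)$ of $s_n$, and eventually at most $1/4$ outside $U$. So the integral over $U$ is at least a positive constant times $n^{-2}$. The integral outside $U$ is $O(ne^{-\eta n})$. The two cannot cancel, a contradiction.

The case $\rho'(s)<0$ is symmetric. Hence $\rho'(s)=0$, which is the second equality in \eqref{eq:pair}. Every limit point of $(c_n)$ is thus a crossing pair. Since $K$ is compact, $c^\dagger$ exists and $c_n\to c^\dagger$. Also $P'_{c^\dagger}(s)>-\partial_sF(c^{\dagger l}|l,s)\ge0$ by Assumption~\ref{a:smooth}, so $I:=I(s)>0$.

\medskip\noindent\emph{Step 3: Laplace's approximation.}
Under cutoffs $c$, the increment of $\Lambda_n''(s)$ has conditional mean $-P_c'(s)^2/[P_c(s)(1-P_c(s))]$. So Step 2 gives $\Lambda_n''(s)/n\to-I$. By equicontinuity, the same limit holds along any sequence of points tending to $s$, and $\Lambda_n''\le-nI/2$ on some open interval $U\ni s$ for large $n$. Since $s$ is interior, $\Lambda_n'(\hat\theta_n)=0$ for large $n$.

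Let $\varphi$ be the prior density, extended by zero outside $S$. Under $\mu_n$, the variable $z=\sqrt n(\theta-\hat\theta_n)$ has a density proportional to
\[
\varphi(\hat\theta_n+z/\sqrt n)\exp\big(\Lambda_n(\hat\theta_n+z/\sqrt n)-\Lambda_n(\hat\theta_n)\big).
\]
By Taylor's theorem, this converges pointwise to $\varphi(s)e^{-Iz^2/2}$, and it is at most $(\max\varphi)e^{-Iz^2/4}$ where $\theta\in U$. By \eqref{eq:tail}, the remaining region contributes $O(n^{3/2}e^{-\eta n})$ to its moments of orders zero, one, and two. By dominated convergence, $n\Var(\mu_n)=\Var(z)\to1/I$. \qed

\subsection{Proof of Theorem \ref{t:iff}}

On path, the public odds $\lambda$ lie in $(0,\infty)$. For $c\in L$, we have $\bE_0[\ell\mid\ell\le c]<\bE_0[\ell\mid\ell>c]$, and hence
\begin{equation}\label{eq:fosd}
F_1(c)<F_0(c).
\end{equation}

\begin{lemma}\label{l:stage}
The following hold without Assumption~\ref{a:self}.
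\begin{enumerate}\itemsep0em
\item If $c\in L$ solves \eqref{eq:indiff} and $\max\{R_0(c),R_1(c)\}>0$, then reporting 1 if $\ell>c$ and 0 otherwise is a stage equilibrium at odds $\lambda$, with strict incentives at every $\ell\ne c$.
\item Suppose that a sender in a regular equilibrium faces odds $\lambda$ and does not babble. Then her reports almost surely partition the likelihood ratios into at least two intervals. Every cutoff $c$ between them lies in $L$ and satisfies $R_0(c)>0$ and $0<F_1(c)R_1(c)\le1/\lambda$. The lowest cutoff also satisfies $cR_1(c)\le1/\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, let every other report be treated as report 0. By \eqref{eq:indiff}, the two rewards have the same sign, so both are positive. The gain from reporting 1 is proportional to $\lambda\ell R_1(c)-R_0(c)$, which has the sign of $\ell-c$.

For part 2, the payoff from report $m$ is proportional to $\lambda\ell\,r(m,1)+r(m,0)$, a line in $\ell$. At least two reports are on path, and each is uniquely optimal with positive probability. So the reports occupy consecutive intervals of positive probability. From left to right, $r(m,1)$ strictly rises and $r(m,0)$ strictly falls. Averaging over the reports on each side of a cutoff $c$ gives $R_0(c)>0$ and $R_1(c)>0$.

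Let $D\ge0$ be the highest on-path value of $r(\cdot,1)$ less its value at the report sent. Reputations lie in $[0,1]$, so optimality implies $\lambda\ell D\le1$. Since $\bE_1[1/\ell]=1$,
\[
F_1(c)R_1(c)=F_1(c)\big(\bE_1[D\mid\ell\le c]-\bE_1[D\mid\ell>c]\big)\le\bE_1[D]\le1/\lambda .
\]
At the lowest cutoff $c$, the lowest report $m_0$ is optimal. So $\lambda c\,(r(m,1)-r(m_0,1))\le1$ for every $m$ on path. Averaging over $m\ne m_0$ in state 1 gives $\lambda cR_1(c)\le1$.
\end{proof}

Write $G_\lambda(c):=\lambda cR_1(c)-R_0(c)$. Exchanging the states replaces $c$ by $1/c$ and swaps the rewards. I use this symmetry throughout.

\medskip\noindent\emph{Part 1, necessity.}
Suppose $\delta:=\inf_Lc|R_1(c)|>0$. By Lemma~\ref{l:stage}, the sender babbles whenever $\lambda>1/\delta$, and the odds then never move again. So they cannot tend to infinity, and learning is incomplete. The other infimum is treated symmetrically.

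\medskip\noindent\emph{Part 1, sufficiency.}
Take $c_i\in L$ with $c_i|R_1(c_i)|\to0$, and pass to a subsequence that converges in $[\ul,\bar\ell]$. By Assumption~\ref{a:self}(b), its limit is not $\bar\ell$. If the limit is $\ul$, then $\liminf R_0(c_i)>0$ by the same assumption. If the limit is in $L$, then $R_1$ vanishes there, and $\liminf R_0(c_i)>0$ by Assumption~\ref{a:self}(a). Hence, for each integer $j\ge1$, there is $c_j^-\in L$ with $G_\lambda(c_j^-)<0$ for all $\lambda\in[1/j,j]$. Symmetrically, there is $c_j^+\in L$ with $G_\lambda(c_j^+)>0$ for all such $\lambda$.

At odds $\lambda$, take the least $j$ with $\lambda\in[1/j,j]$, and use as the cutoff a zero of $G_\lambda$ between $c_j^-$ and $c_j^+$. By Lemma~\ref{l:stage}, this defines a regular equilibrium. While the odds stay in a compact subset of $(0,\infty)$, the cutoffs stay in a compact subset of $L$. By \eqref{eq:fosd}, each report then multiplies the odds by a factor bounded away from one. The public belief is a bounded martingale, so it converges, and its limit must therefore be degenerate. Hence $V_n\to0$.

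\medskip\noindent\emph{Part 2, sufficiency.}
Let $R_0(c_0)=0=R_1(c_1)$, and let $L^\dagger$ be the closed interval with endpoints $c_0$ and $c_1$. By Assumption~\ref{a:self}(a), $G_\lambda(c_1)<0<G_\lambda(c_0)$ for every $\lambda$. After each history, use as the cutoff a zero of $G_\lambda$ in $L^\dagger$. This is a regular equilibrium by Lemma~\ref{l:stage}. By \eqref{eq:fosd}, $\kappa_0:=\min_{L^\dagger}(F_0-F_1)>0$. Lemma~\ref{l:est} gives $V_n\le2e^{-n\kappa_0^2/2}$. This argument uses only Assumption~\ref{a:self}(a), and only on $L^\dagger$.

\medskip\noindent\emph{Part 2, necessity.}
Suppose that $R_1$ has no zero, and fix a regular equilibrium with complete learning. In state 1, the odds tend to infinity almost surely. Let $d_i$ be the relative entropy of the law of $m_i$ in state 1 with respect to its law in state 0, given the earlier reports. By the log-sum inequality, $0\le d_i\le\bE_1[\log\ell]<\infty$.

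Fix a compact interval $A\subset L$ of positive probability. On $A$, the function $F_1|R_1|$ is bounded away from zero. By Lemma~\ref{l:stage}, at high enough odds either the sender babbles or one report's interval contains $A$. In both cases, using the log-sum inequality on any other reports,
\[
d_i\le-\log\bP_0[\ell\in A]+\bE_1\big[|\log\ell|\,\one\{\ell\notin A\}\big].
\]
The right side tends to zero as $A$ increases to $L$. So $d_i\to0$ almost surely in state 1. By the chain rule and bounded convergence, the relative entropy $H_n=\sum_{i\le n}\bE_1[d_i]$ between the two laws of the first $n$ reports is $o(n)$.

The Bretagnolle--Huber inequality \citep[Lemma 2.6]{Ts09} states that two laws with relative entropy $H$ have overlap $\sum\min\{\bP_0,\bP_1\}\ge\frac12e^{-H}$. Writing $\beta_n:=\mu_n(\{1\})$, we obtain
\[
V_n\ge\tfrac12\bE[\min\{\beta_n,1-\beta_n\}]\ge\tfrac14\min\{\beta_0,1-\beta_0\}\,e^{-H_n}.
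\]
So learning is not exponentially fast. The case in which $R_0$ has no zero is symmetric. \qed

\subsection{Proof of Proposition \ref{p:known}}

Let $\tilde v:=v(t)-\bE[v(t)]$ and $Q_s(c):=\bE_s[\tilde v\,\one\{\ell\le c\}]$. Each $Q_s$ is continuous. On $L$,
\[
Q_0=F_0(1-F_0)R_0,\qquad Q_1=-F_1(1-F_1)R_1 .
\]
Because $\tilde v$ is a function of the signal, $Q_1(c)=\bE_0[\tilde v\,\ell\,\one\{\ell\le c\}]$. Therefore
\begin{equation}\label{eq:psi}
\Psi(c)=\bE_0[\tilde v\,(c-\ell)^+]=cQ_0(c)-Q_1(c)=\int_0^cQ_0(u)\diff u .
\end{equation}
It follows that $\Psi'=Q_0$ and $(\Psi(c)/c)'=Q_1(c)/c^2$.

Since $|\Psi(c)|\le cF_0(c)$, we have $\Psi(c)/c\to0$ as $c\to0$. The type is independent of the state, so $\bE_0[\tilde v]=\bE_0[\tilde v\ell]=0$. Hence also $\Psi(c)=\bE_0[\tilde v\,(\ell-c)^+]$, which tends to zero as $c\to\infty$. The two expressions for $\Psi$ show that it vanishes outside $L$.

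Suppose that $\Psi$ is somewhere positive, and take a connected component of $\{\Psi>0\}$. Both $\Psi(c)$ and $\Psi(c)/c$ tend to zero at each of its ends. They therefore attain their maxima on it, at points $c_0$ and $c_1$ respectively, and $Q_0(c_0)=0=Q_1(c_1)$. On the closed interval $L^\dagger$ between these points, $\Psi>0$, so \eqref{eq:psi} gives $\max\{R_0,R_1\}>0$. The sufficiency argument for part 2 of Theorem~\ref{t:iff} now applies.

Conversely, suppose that some sender does not babble in a regular equilibrium. By Lemma~\ref{l:stage}, both rewards are positive at some $c\in L$. Then $\Psi(c)>0$ by \eqref{eq:psi}. \qed

\subsection{Proof of Proposition \ref{p:norev}}

Let $\theta_\infty:=\limsup_n\theta_n$, with $\theta_n$ from Lemma~\ref{l:est}. This is a function of the reports, and it equals $s$ almost surely in every state $s$. Hence the market's posterior about sender $n$, given the reports alone, is $r(m_n,\theta_\infty)$, where $r$ is the reputation function at her history.

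Every finite history has positive probability in every state, and the law of later reports depends only on that history and the state. So $\theta_\infty=s$ almost surely, whatever sender $n$ observes and whichever report she sends. Her expected payoff from each report is therefore unchanged. \qed

\subsection{Proof of Proposition \ref{p:mix}}

Take $c_0$, $c_1$, and $L^\dagger$ from the proof of Proposition~\ref{p:known}. For $s\in[0,1]$, let $Q_s:=(1-s)Q_0+sQ_1$ and $F_s:=(1-s)F_0+sF_1$. Under a cutoff $c\in L^\dagger$, the gain from report 1 in state $s$ is
\[
w_c(s)=-\frac{Q_s(c)}{F_s(c)(1-F_s(c))}.
\]
At a public belief $\mu$ with support $S$, the sender's posterior is proportional to $(1-s+s\ell)\diff\mu(s)$. Let $\Gamma(c):=\int w_c(s)(1-s+sc)\diff\mu(s)$. Since $\Psi>0$ on $L^\dagger$, \eqref{eq:psi} gives $Q_0(c_1)>0=Q_1(c_1)$ and $Q_0(c_0)=0>Q_1(c_0)$. So $\Gamma(c_1)<0<\Gamma(c_0)$, and $\Gamma$ has a zero $c\in L^\dagger$.

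At this zero, the affine function $s\mapsto Q_s(c)$ is not identically zero, because $\Psi(c)>0$. Since $\Gamma(c)=0$, it takes both signs on $S$. Thus $Q_0(c)$ and $Q_1(c)$ have opposite signs, and \eqref{eq:psi} forces $Q_0(c)>0>Q_1(c)$. So $w_c$ is upcrossing.

The ratio $(1-s+s\ell)/(1-s+sc)$ is strictly increasing in $s$ if $\ell>c$ and strictly decreasing if $\ell<c$. By Lemma~\ref{l:KR}, the cutoff $c$ is a stage equilibrium, with strict incentives at every $\ell\ne c$. Use such a cutoff after every history. The probability of report 1 is then affine in the state, with slope at least $\kappa_0:=\min_{L^\dagger}(F_0-F_1)>0$. Lemma~\ref{l:est} gives $V_n\le1/(\kappa_0^2n)$. \qed

\end{document}
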